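# Multicritical points of all orders in the random crystal field Blume-Capel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which multicritical points can occur in the Blume-Capel model on a fully connected graph when the distribution of the quenched crystal field is arbitrary. For every pattern of coexisting and critical phases, with or without a magnetic field, we find the least number of values that the crystal field must take to produce it. In zero field we also find the exact upper limit of its temperature. For example, a critical point of order $2L+1$ cannot lie above $T=1/[2(1+\frac12+\dots+\frac1{2L})]$, and exactly one distribution attains this value. For the bimodal distribution we prove that the three-field phase diagram has exactly the three topologies previously found numerically, for all disorder strengths. The tricritical point disappears at $p_1=\frac12-\frac{19}{26}\sqrt{3/7}$. Contrary to an earlier report, the susceptibility diverges at the bicritical end point.

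## I. INTRODUCTION

The Blume-Capel model [1] is the standard example of a system in which three critical lines meet at a tricritical point (TCP) [2]. Its mean-field phase diagram without disorder is understood rigorously [3]. A quenched random crystal field makes the diagram much richer. Two-valued and Gaussian distributions give additional ferromagnetic phases, critical end points (CEPs) and fourth order critical points [4–7].

The most studied case is the distribution that takes the values $\pm\Delta$ with probabilities $p$ and $1-p$. Santos, da Costa and de Araújo [8] found three topologies in the $(T,\Delta)$ plane and located the last TCP at $p\approx0.021600$, in our convention. Sumedha and Mukherjee [9], building on [10], added the magnetic field $H$. They found that the TCP gives way to a bicritical end point (BEP), and they moved the threshold at which the CEPs disappear from $p\approx0.074$ to $p\approx0.108$. The singularities near the CEPs were studied in [11].

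These classifications rest on numerical minimisation, one family of distributions at a time. They do not exclude further transitions in narrow ranges of the parameters, and they do not say what other kinds of disorder can produce. We address both questions.

We call a global minimum of the free energy functional a *phase*. It has *order* $k$ if the functional rises from it as the $2k$-th power of the displacement. The *pattern* of a point of the phase diagram lists the orders of its phases by increasing magnetisation. Its *weight* $K$ is the sum of these orders. Thus an ordinary critical point is $(2)$, a TCP is $(3)$, a triple point is $(1,1,1)$, a CEP is $(1,2,1)$ and a BEP is $(2,2)$. At $H=0$ every pattern is symmetric under reversal.

**Result 1.** Every pattern of weight $K\ge2$ occurs at some $H\neq0$, and every symmetric one occurs at $H=0$. The least number of values that the crystal field must take is $K-1$ for $H\ne0$, and $\lfloor K/2\rfloor$ for $H=0$.

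**Result 2.** At $H=0$, consider all crystal field distributions. The supremum of the temperatures at which a given symmetric pattern of weight $K\ge2$ occurs is $T_K$, where

$$
\frac1{T_K}=\begin{cases}2S_{K-1},&K\text{ odd},\\[4pt] \dfrac{2(S_K+\theta_KS_{K-2})}{1+\theta_K},&K\text{ even}.\end{cases}\tag{1}
$$

Here $S_j=\sum_{l=1}^j1/l$, $\theta_K=-P_K(i)/P_{K-2}(i)$, and $P_j$ are the Legendre polynomials. The supremum is attained only by the pattern $(K)$ with $K$ odd, and by a unique distribution.

The first values are $T_2=1$, $T_3=1/3$, $T_4=9/29$ and $T_5=6/25$. So no disorder can lift a TCP above its pure temperature, and every zero field CEP or BEP lies below $9/29$.

**Result 3.** Take the bimodal distribution with $0<p<1$ and $\Delta\ge0$. There are exactly two first order surfaces (wings) at $H\neq0$. They are bounded by critical lines $\lambda_\pm$ which meet at one point $O$ of the plane $H=0$. A single first order line starts at $O$ in that plane. With

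$$
p_1=\frac12-\frac{19}{26}\sqrt{\frac37}=0.021599\ldots\tag{2}
$$

and $p_2>p_1$ given by Eq. (24), the possibilities are as follows.

| Disorder | Point $O$ | First order line, starting from $O$ |
|---|---|---|
| $p\le p_1$ | TCP (order 4 at $p=p_1$) | triple, CEP, quadruple |
| $p_1<p<p_2$ | BEP | quadruple, CEP, triple, CEP, quadruple |
| $p>p_2$ | BEP | quadruple throughout |

The two CEPs merge at $p=p_2$. The only other singularities are the zero field critical line ($\lambda$-line) and the coexistence of $\pm m$ in the ordered region. At the BEP the susceptibility diverges as $H^{-2/3}$.

The topologies in Result 3 are those reported in [8,9]. What is new there is the proof, the closed form (2) and the behaviour of the susceptibility.

Our main tool is a rewriting of the equation of state as a moment problem. Ellis and Newman [12] used moment matching to construct critical points of any order in Curie-Weiss models with a freely chosen single-spin measure and no disorder. Here the spin is fixed and only the disorder is free. The facts about quadrature and sign changes that we use belong to the classical theory of Chebyshev systems [13].

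Section II defines the model and bounds the number of phases. Section III proves Results 1 and 2. Sections IV and V prove Result 3, and Section VI is a short discussion.

## II. MODEL

The Hamiltonian is

$$
\mathcal H=-\frac1{2N}\Big(\sum_is_i\Big)^2-\sum_i\Delta_is_i^2-H\sum_is_i ,\qquad s_i\in\{0,\pm1\}.
$$

The $\Delta_i$ are independent, with an arbitrary common distribution. By symmetry we take $H\ge0$.

### A. Free energy functional

Put $\beta=1/T$ and

$$
r_i=\frac{2e^{\beta\Delta_i}}{1+2e^{\beta\Delta_i}}\in(0,1),\qquad u=\cosh h-1,\qquad \phi_r(h)=\ln(1+ru).
$$

Gaussian linearisation of the square gives

$$
Z_N=\prod_i(1+2e^{\beta\Delta_i})\,\sqrt{\frac{N\beta}{2\pi}}\int dm\,\exp\Big[-\frac{N\beta m^2}2+\sum_i\phi_{r_i}\big(\beta(m+H)\big)\Big].
$$

Since $|\phi_r'|\le1$, the average $N^{-1}\sum_i\phi_{r_i}$ converges almost surely, and locally uniformly, to $\Lambda=\mathbb E\,\phi_r$. By Laplace's method the equilibrium states are the global minima of

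$$
G(h)=\tfrac12Th^2-Hh-\Lambda(h),\qquad m=Th-H .\tag{3}
$$

For bimodal disorder this is the functional of [9], up to a constant.

### B. Number of phases in the space of three fields

Define two measures,

$$
\nu(dt)=\frac{dt}{\sqrt{1-2t}}\ \text{ on }(0,\tfrac12),\qquad \omega(dt)=\frac{dt}{\pi\sqrt{2t-1}}\ \text{ on }(\tfrac12,\infty).
$$

The substitutions $t=(1\mp x^2)/2$, together with $u=2\sinh^2(h/2)$, give for $h>0$

$$
\int\frac{\nu(dt)}{1+tu}=\frac h{\sinh h},\qquad \int\frac{\omega(dt)}{1+tu}=\frac1{\sinh h}.
$$

Encode the disorder in the measure $\mu(dt)=\beta t\,\mathrm{Prob}(r\in dt)$. Conversely, any nonzero positive measure $\mu$ with finitely many atoms in $(0,1)$ determines a temperature and a distribution, through

$$
\beta=\int\frac{\mu(dt)}t .\tag{4}
$$

Differentiating Eq. (3) now gives

$$
G'(h)=T\sinh h\;W(u),\qquad W(u)=\int\frac{\sigma(dt)}{1+tu},\qquad \sigma=\nu-\mu-\beta H\omega .\tag{5}
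$$

We count zeros of $W$ with multiplicity, in $u\ge0$ if $H=0$ and in $u>0$ if $H>0$.

Given points $u_1,\dots,u_z$, possibly repeated, let $\Pi(t)=\prod_i(1+tu_i)$. The divided difference of $1/(1+tu)$ at $u_1,\dots,u_j$ is $(-t)^{j-1}/\prod_{i\le j}(1+tu_i)$. Multiplied by $\Pi$, these functions form a basis of the polynomials of degree less than $z$. Hence

$$
W\text{ vanishes at }u_1,\dots,u_z\iff\int\frac{Q}{\Pi}\,d\sigma=0\ \text{ whenever }\deg Q<z .\tag{6}
$$

This gives a **sign rule**: if $Q\sigma$ is a nonzero positive measure for some polynomial $Q$, then $W$ has at most $\deg Q$ zeros.

Suppose that $r$ takes $n$ values $t_1,\dots,t_n$ below $1/2$, and is distributed in any way on $[1/2,1)$. Set $\epsilon=1$ if $H>0$ or $\mathrm{Prob}(r\ge1/2)>0$, and $\epsilon=0$ otherwise. The choice $Q=(\frac12-t)^\epsilon\prod_j(t-t_j)^2$ shows that

$$
W\text{ has at most }2n+\epsilon\text{ zeros}.\tag{7}
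$$

A phase of order $k$ is a zero of $G'$ of multiplicity $2k-1$, and neighbouring phases are separated by another zero. So $G'$ has at least $2K-1$ zeros.

For $H>0$ all phases have $h>0$, and $W$ has at least $2K-1$ zeros. For $H=0$, a total of $z$ zeros of $W$ corresponds to $2z+1$ zeros of $G'$, so $W$ has at least $K-1$ zeros. Therefore

$$
K\le n+1\quad(H>0),\qquad K\le2n+1+\epsilon\quad(H=0).\tag{8}
$$

For a distribution with $L$ values, Eq. (8) gives $K\le L+1$ and $K\le 2L+1$ respectively. These are the lower bounds in Result 1.

## III. ARBITRARY DISORDER AND HIGHER ORDER CRITICAL POINTS

### A. Prescribing the zeros of $W$

We first construct a measure $\sigma$ for which $W$ has any given zeros $u_1,\dots,u_z$.

Suppose $z=2n$ and $H=0$. Take $\mu/\Pi$ to be the $n$-point Gauss quadrature rule for $\nu/\Pi$. This rule has positive weights and nodes in $(0,1/2)$. It is exact in degrees below $2n$, and it depends continuously on the $u_i$. So Eq. (6) holds.

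Suppose $z=2n+1$. Let $\eta$ be a unit atom at some $a\in(1/2,1]$ if $H=0$, and let $\eta=\omega$ if $H>0$. Put

$$
\mathcal L(Q)=\int\frac Q\Pi\,d(\nu-\alpha\eta),
$$

where $\alpha>0$ is the largest number for which $\mathcal L(Y^2)\ge0$ for all real polynomials $Y$ of degree at most $n$. Some $Y\neq0$ then has $\mathcal L(Y^2)=0$. It follows that $\mathcal L(YQ)=0$ whenever $\deg Q\le n$.

This $Y$ has $n$ simple zeros in $(0,1/2)$, for two reasons.

- If $Y$ had fewer than $n$ sign changes in $(0,\infty)\setminus\{1/2\}$, we could choose $Q$ of degree at most $n$ so that $YQ$ has the sign of $\frac12-t$ on $(0,\infty)$. This would give $\mathcal L(YQ)>0$.
- If a zero $t_j$ exceeded $1/2$, replacing it by $1-t_j$ would decrease $Y^2$ below $1/2$ and increase it above $1/2$. This would make $\mathcal L(Y^2)$ negative.

In particular $\mathcal L$ is positive on nonzero squares of polynomials of degree below $n$. So $Y$ is unique up to a factor, and its zeros $t_j$ vary continuously with the $u_i$ and $a$.

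Division by $Y$ shows that $\mathcal L(Q)=\sum_jw_jQ(t_j)$ for $\deg Q\le2n$. Applying this to squares of Lagrange polynomials gives $w_j>0$. Hence

$$
\sigma=\nu-\sum_jw_j\Pi(t_j)\,\delta_{t_j}-\alpha\eta
$$

satisfies Eq. (6). When $\eta=\delta_a$ with $a<1$, the last term is one more value of the crystal field. When $\eta=\omega$, it is a magnetic field $H=\alpha T$.

In both cases Eq. (7) shows that $W$ has no further zeros. Since $G'>0$ at large $h$, the sign of $W$ is that of $\prod_i(u-u_i)$.

### B. Making the minima equally deep

Take a pattern and choose positions for its phases, symmetric if $H=0$ and positive if $H>0$. Let $\hat u_1<\dots<\hat u_l$ be the corresponding values of $u$.

For a phase of order $k$, prescribe a zero of multiplicity $2k-1$, or $k-1$ if the phase is at $h=0$. Prescribe one more zero $u_j^*$ in each interval $[\hat u_j,\hat u_{j+1}]$. The total is $z=K-1$ for $H=0$, and $z=2K-1$ for $H>0$.

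By Eq. (5), the difference of $G$ between neighbouring positions is $T\int_{\hat u_j}^{\hat u_{j+1}}W\,du$. This integral is continuous in all the $u_i^*$. It is negative when $u_j^*=\hat u_j$ and positive when $u_j^*=\hat u_{j+1}$.

The Poincaré-Miranda theorem [14] states that a continuous map on a box has a zero if its $j$-th component has opposite signs on the two $j$-th faces, for every $j$. So all these differences can be made to vanish together, necessarily with each $u_j^*$ in the interior of its interval.

The sign of $W$ then shows that the chosen points are exactly the global minima, with the required orders. The construction uses $\lfloor K/2\rfloor$ values of the crystal field for $H=0$, and $K-1$ values for $H>0$. This proves Result 1.

### C. The highest temperature of a pattern

Let $H=0$ and write $K-1=2n+\epsilon$ with $\epsilon\in\{0,1\}$. Let $\mu_K$ be the measure constructed in Sec. III A with all $u_i=0$ and with $a=1$. It integrates polynomials of degree at most $K-2$ exactly as $\nu$ does. The polynomial

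$$
F(t)=(1-t)^\epsilon\prod_{j=1}^n(1-t/t_j)^2
$$

has degree $K-1$, is nonnegative on $[0,1]$, equals 1 at $t=0$, and vanishes on the support of $\mu_K$.

Now take any distribution with a point of weight $K$, and form $\Pi$ from $K-1$ zeros of its $W$. The polynomial $(\Pi-F)/t$ has degree at most $K-2$. Using Eqs. (4) and (6), and $\Pi\ge1$, we get

$$
\beta\ \ge\int\Big(1-\frac F\Pi\Big)\frac{d\mu}t=\int\Big(1-\frac F\Pi\Big)\frac{d\nu}t\ \ge\int(1-F)\frac{d\nu}t=\int\frac{d\mu_K}t=:\frac1{T_K}.\tag{9}
$$

Equality requires $\Pi\equiv1$ and $\mu=\mu_K$. This is possible for odd $K$. It is impossible for even $K$, where $\mu_K$ has an atom at $t=1$.

For any given symmetric pattern, let all positions in Sec. III B tend to zero and let $a\to1$. By continuity the temperature tends to $T_K$. So $T_K$ is the supremum.

It remains to evaluate $T_K$. Let $V$ be the polynomial with simple zeros at the atoms of $\mu_K$ and with $V(0)=1$. Then $1/T_K=\int(1-V)\,d\nu/t$.

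In the variable $x=\sqrt{1-2t}$, the measure $\nu$ is uniform on $(0,1)$, so its orthogonal polynomials are the $P_{2j}(x)$. For odd $K$ we have $V=P_{K-1}$. For even $K$, the polynomial $V$ is orthogonal to all degrees below $n$ in $t$ and vanishes at $x=i$. Hence $V=(P_K+\theta_KP_{K-2})/(1+\theta_K)$.

The Christoffel-Darboux formula gives $\int_{-1}^1(P_{j-1}-P_j)\,dx/(1-x)=2/j$. For even $j$ it follows that

$$
\int(1-P_j)\frac{d\nu}t=\int_{-1}^1\frac{1-P_j(x)}{1-x}\,dx=2S_j .
$$

This proves Eq. (1) and Result 2.

The extremal distribution for $K=2L+1$ is explicit. Let $x_j$ be the positive zeros of $P_{2L}$, and let $w_j$ be their Gauss-Legendre weights on $[-1,1]$. The crystal field takes the values

$$
T_K\ln\frac{1-x_j^2}{2(1+x_j^2)}\quad\text{with probabilities}\quad\frac{2T_Kw_j}{1-x_j^2}.\tag{10}
$$

For $L=1$ this is the pure TCP, with $T=1/3$ and crystal field $-\frac13\ln4$.

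Since $S_j\ge\ln(j+1)$, Result 2 also shows that at most $1+e^{1/(2T)}$ phases coexist in zero field, whatever the disorder. This is sharp up to a constant factor as $T\to0$.

## IV. BIMODAL DISORDER: WINGS, TCP AND BEP

Now let $\Delta_i=\Delta$ with probability $p$, and $\Delta_i=-\Delta$ with probability $\bar p=1-p$. We take $\Delta\ge0$, since negative $\Delta$ amounts to exchanging $p$ and $\bar p$. Write

$$
\xi=\frac p{\bar p},\qquad c=\frac{e^{\beta\Delta}}2,\qquad d=\frac1{4c},\qquad y=\cosh h,\qquad g=\frac{h^2}2 .
$$

The two values of $r$ are

$$
b=\frac1{1+c}\ \ (\text{probability }\bar p),\qquad a=\frac1{1+d}=\frac{4(1-b)}{4-3b}\ge\frac23\ \ (\text{probability }p).
$$

By Eqs. (7) and (8), $W$ has at most three zeros, $K\le4$ at $H=0$, and $K\le2$ at $H>0$. We use $(T,c,H)$ as coordinates, so that $\Lambda$ does not depend on $T$.

### A. Onset of first order transitions

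Direct differentiation gives

$$
\frac{\Lambda'''}{\sinh h}=\bar p\,\frac{c^2-2-cy}{(y+c)^3}-p\,\frac{2-d^2+dy}{(y+d)^3}.\tag{11}
$$

This is negative if $c\le2$ or $y\ge c-2/c$. Otherwise it has the sign of $\psi(y)-\ln\xi$, where

$$
\psi=\ln\frac{(c^2-2-cy)(y+d)^3}{(2-d^2+dy)(y+c)^3}.
$$

The function $\psi$ is strictly concave, because

$$
\psi''=\Big[\frac1{(8c-d+y)^2}-\frac1{(c-2/c-y)^2}\Big]+3\Big[\frac1{(y+c)^2}-\frac1{(y+d)^2}\Big]
$$

and both brackets are negative. So in $h>0$, $\Lambda'''$ is positive on at most one interval. The right end $h_+$ of that interval is a simple zero.

Put $\tau=\Lambda'/h$ and $\Gamma=h\Lambda''-\Lambda'=h^2\tau'$. Then $\Gamma(0)=0$, $\Gamma(\infty)=-1$ and $\Gamma'=h\Lambda'''$. Thus, for every $H\ge0$, the set $\{h>0:\Gamma>H\}$ is an interval or is empty.

To decide when $\Gamma$ takes positive values, let $\rho$ be the random variable equal to $y/(y+c)$ with probability $\bar p$ and to $y/(y+d)$ with probability $p$. Then

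$$
\frac{d\ln\tau}{d\ln y}=J(y)-\frac{\mathbb E\rho^2}{\mathbb E\rho},\qquad J=\coth h\Big(\coth h-\frac1h\Big).
$$

So $d\tau/dy$ has the sign of $\Theta(c,y)=\ln J-\ln(\mathbb E\rho^2/\mathbb E\rho)$.

We claim that for $c\ge2$, $\Theta$ increases strictly when $c$ and $y$ are multiplied by a common factor. First,

$$
\frac{d\ln J}{d\ln y}=\frac y{\sinh^2h}\Big[\frac{\sinh^2h-h^2}{h(hy-\sinh h)}-\frac1y\Big]\ge\frac1{y+1}.\tag{12}
$$

Indeed, the first fraction in the bracket is at least 1. Its numerator minus its denominator equals $\sum_{j\ge2}[2^{2j-1}-4j(j-1)]h^{2j}/(2j)!$, which is nonnegative.

Second, the scaling leaves $y/(y+c)$ fixed and increases $\ln[y/(y+d)]$ at the logarithmic rate $2d/(y+d)$. So $\ln(\mathbb E\rho^2/\mathbb E\rho)$ grows at a rate of at most

$$
\frac{4d}{y+d}\le\frac4{8y+1}<\frac1{y+1}.
$$

This proves the claim.

Consider the set of $c$ for which $\Theta\ge0$ at some $y\ge1$. It contains no $c\le2$, by Eq. (11). It is closed, since $\Gamma\to-1$ locally uniformly in $c$. It contains all large $c$: at $y=c\to\infty$ we have $J\to1$, while $\mathbb E\rho^2/\mathbb E\rho\to(p+\bar p/4)/(p+\bar p/2)<1$.

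By the claim, this set is a half-line $[c_0,\infty)$ with $c_0>2$, and

$$
\Gamma\text{ takes positive values}\iff c>c_0 .\tag{13}
$$

At $c=c_0$ we have $\Theta\le0$, with equality at some $h_0\ge0$. This point is unique. If $h_0>0$, it is a local maximum of $\Gamma$, so it equals $h_+$. If $\Theta$ vanishes at $h=0$, then $\psi(1)=\ln\xi$. Concavity and $\Gamma\le0$ then force $\Lambda'''<0$ for all $h>0$, so there is no other zero.

Define $O$ by $c=c_0$, $H=0$ and $T=T_0:=\tau(h_0)$. Since $G'=h(T_0-\tau)$ and $\tau$ is decreasing, the phases at $O$ are $\pm h_0$. If $h_0>0$ they are critical, and $K\le4$ gives the pattern $(2,2)$. If $h_0=0$, the single phase has order 3 or 4.

### B. The wings

Regard $\Lambda+Hh$ as a function of $g\ge0$. The phases with $h\ge0$ are the points where a line of slope $T$ supports its graph from above.

The slope of this graph is $(\Lambda'+H)/h$. It is positive for $h>0$, tends to zero at infinity, and has $h$-derivative $(\Gamma-H)/h^2$. The graph is therefore strictly convex on the interval $\{\Gamma>H\}$ and strictly concave elsewhere.

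Its concave envelope has exactly one straight segment if that interval is nonempty, and none otherwise. Call the slope of the segment $T_*(c,H)$.

For $c>c_0$ put

$$
H_c=\Gamma(h_+)>0,\qquad T_c=\Lambda''(h_+).\tag{14}
$$

For each $0<H<H_c$ there is exactly one transition, at $T_*$. Its pattern is $(1,1)$, since $K\le2$. These points form the wing, which is analytic by the implicit function theorem.

A critical phase with $h>0$ requires a local maximum of $\Gamma$ with value $H$. So Eq. (14) gives the only critical line in $H>0$, namely $\lambda_+$. For the same reason, $O$ is the only possible zero field critical point with $m\neq0$.

As $c\downarrow c_0$, the interval $\{\Gamma>0\}$ shrinks to $h_0$. Hence $\lambda_\pm$ and the line $T_*(c,0)$ all end at $O$. As $c\to\infty$, Eq. (11) gives $\cosh h_+/c\to1$, so that $H_c\to\infty$ and $T_c\to\bar p/4$.

### C. Weak disorder and the last TCP

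At $H=0$, the coefficient of $h^2$ in $G$ vanishes at $T_\lambda=pa+\bar pb$. The condition $\Theta(c,1)=0$ reads

$$
\xi=\xi_T(b):=\frac{b(1-3b)}{a(3a-1)},\qquad b<\tfrac13 .\tag{15}
$$

When both conditions hold, $\mu$ has mass 1 and mean $1/3$, as $\nu$ does. Using $3ab=4(a+b)-4$, its second moment is $(a+b)/3-ab=4/3-(a+b)$. The second moment of $\nu$ is $2/15$. Therefore

$$
W=\big(a+b-\tfrac65\big)u^2+O(u^3),\qquad \Lambda'''=-5T_\lambda\big(a+b-\tfrac65\big)h^3+O(h^5).\tag{16}
$$

The sum $a+b$ increases with $b$ on $(0,1/3)$. It equals $6/5$ at

$$
b_1=\frac{9-\sqrt{21}}{15},\qquad a_1=\frac{9+\sqrt{21}}{15}.
$$

For $b\ge b_1$, Eq. (16) gives $\psi'(1)\le0$. Then $\Lambda'''<0$ for all $h>0$, and the point is $O$. It has order 3 for $b>b_1$ and order 4 for $b=b_1$. For $b<b_1$, $\tau$ increases at first, so $c>c_0$ and the point is not $O$.

Since $p$ determines $c_0$, the function $\xi_T$ is injective on $[b_1,1/3)$. It tends to zero at $1/3$, so it is decreasing there. Hence $h_0=0$ exactly when $\xi\le\xi_T(b_1)$.

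At $b_1$, Eq. (4) gives $\beta=(a_1+b_1-\frac13)/(a_1b_1)=13/4$. Solving $pa_1+\bar pb_1=4/13$ gives Eq. (2). The fourth order point lies at

$$
T=\frac4{13},\qquad\Delta=\frac4{13}\ln\frac{5+\sqrt{21}}2 .
$$

For every $p>p_1$, the point $O$ is a BEP.

### D. Susceptibility at the BEP

Let $\Delta_0$ be the crystal field at the BEP, and fix $T=T_0$. Near $h_0$, the equation $G'=0$ is to leading order

$$
A(h-h_0)^3=H-C(\Delta-\Delta_0).
$$

Here $A=-\Lambda''''(h_0)/6>0$, and

$$
C=\beta\sinh h_0\Big[\frac{\bar p\,c}{(y+c)^2}-\frac{p\,d}{(y+d)^2}\Big].
$$

The two terms in Eq. (11) are equal at $h_0$. Also $c^2-2-cy<c(y+c)$ and $2-d^2+dy>d(y+d)$. Hence $C>0$.

From $\chi=\partial m/\partial H=T/G''-1$ we obtain

$$
\chi\simeq\frac{T_0}{3A^{1/3}}\,H^{-2/3}\quad(\Delta=\Delta_0),\qquad \chi\simeq\frac{T_0}{3A^{1/3}}\,|C(\Delta-\Delta_0)|^{-2/3}\quad(H=0^+).\tag{17}
$$

The BEP is thus a true critical point. This corrects the conclusion of [9] that $\chi$ has only a finite peak there.

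## V. BIMODAL DISORDER: CRITICAL END POINTS

### A. Where the first order line meets the $\lambda$-line

Let $H=0$. For $c\le2$ there is only the $\lambda$-line, so take $b<1/3$. At $T=T_\lambda$ we have $G=-\Phi$, where

$$
\Phi=\bar p\,(U-\xi D),\qquad U=\phi_b-bg,\qquad D=ag-\phi_a .
$$

Since $\phi_a'''<0$, we have $D>0$ for $h>0$. Define

$$
R(b,h)=\frac UD,\qquad R_*(b)=\max_{h\ge0}R(b,h).\tag{18}
$$

The ratio $R$ extends continuously to $R(b,0)=\xi_T(b)>0$, and it tends to $-b/a$ at large $h$. So the maximum exists and is continuous in $b$.

The envelope construction of Sec. IV B gives two open cases.

- If $\xi<R_*$, then $\Phi$ is positive somewhere and the straight segment starts at $g=0$. There is a triple point at $T_*>T_\lambda$, and no continuous transition.
- If $\xi>R_*$, then $\Phi<0$ for $h>0$ and there is an ordinary critical point at $T_\lambda$. When $c>c_0$, it is followed by a quadruple point at $T_*<T_\lambda$.

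Now take $\xi=R_*$. For $b\ge b_1$, Sec. IV C shows that $R$ is maximal only at $h=0$. Thus $R_*=\xi_T$, and the point is $O$.

For $b<b_1$, Eq. (16) shows that the maximum lies at some $h(b)>0$. Since $K\le4$, the pattern is exactly $(1,2,1)$, a CEP. So $h(b)$ is unique and nondegenerate, and $h(b)$ and $R_*(b)$ are analytic on $(0,b_1)$.

To count the CEPs we must know the shape of $R_*$. We will show that each of its stationary points in $(0,b_1)$ is a strict maximum. Two facts are needed.

*(i) The function $h(b)$ is decreasing.* Suppose $h(b)=h(\tilde b)$ with $b<\tilde b$. The two functions $W$ vanish at $u=0$ and at the common value of $u$, and each has zero integral in between. Their difference therefore has three zeros. But it is the transform of a measure with signs $+,-,-,+$ at $b<\tilde b<\tilde a<a$, and the sign rule allows only two. So $h(b)$ is injective. It is continuous and tends to zero as $b\uparrow b_1$, which proves (i).

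*(ii) If $U_h/D_h>U/D>0$ at $(b,h)$, then $h<h(b)$.* Subscripts $h$ and $b$ on $U$, $D$ and $\Phi$ denote partial derivatives. Choose $\xi=R(b,h)$, so that $\Phi$ crosses zero upwards at $h$. This excludes $h=h(b)$. If $h>h(b)$, then $\Phi$ is positive at $h(b)$ and negative at infinity, so it has three turning points at positive argument. Together with $u=0$, these would be four zeros of $W$, which is impossible.

### B. Locating the stationary points

At a stationary point of $R_*$, with $\xi=R_*(b)$ and $h=h(b)$, we have $\Phi=\Phi_h=\Phi_b=0$. The derivatives are taken at fixed $p$. Let $v=h/2$ and

$$
B_0=\frac1g-\frac1u=\frac12\Big(\frac1{v^2}-\frac1{\sinh^2v}\Big),\qquad B_1=\frac1u\Big(\frac{\sinh h}h-1\Big).
$$

The function $B_0$ decreases from $1/6$ to $0$, by the standard inequality $\sinh^3v>v^3\cosh v$. Moreover,

$$
B_1-B_0=\frac{v\coth v-1}{2v^2}=\sum_{j\ge1}\frac1{v^2+j^2\pi^2}\le\frac16 .
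$$

With $a'=-4/(4-3b)^2$, the equations $\Phi_h=0$ and $\Phi_b=0$ become

$$
\frac{b(B_1-b)}{1+bu}=\xi\,\frac{a(a-B_1)}{1+au},\qquad \frac{b-B_0}{1+bu}=\xi|a'|\,\frac{a-B_0}{1+au}.
$$

Hence $B_0<b<B_1$. Dividing the two equations, and using $a>0.9$ and $B_1\le1/3$, gives

$$
1-\frac{B_0}b=\frac{B_1-b}{(1-b)(4-3b)}\cdot\frac{a-B_0}{a-B_1}\le\frac{11/51}{(1-b)(4-3b)} .
$$

Inserting $b<0.3$ gives $b<B_0/0.9<0.186$. Inserting this improved bound gives

$$
B_0<b<1.085\,B_0(h).\tag{19}
$$

In particular $b<0.181$.

We now apply (i), (ii) and Eq. (19) in turn. The table lists values of elementary functions, accurate to $10^{-4}$.

| $b_j$ | $h_j$ | $U/D$ | $U_h/D_h$ | $1.085\,B_0(h_j)$ |
|---|---|---|---|---|
| 0.181 | 2.9 | 0.0782 | 0.0791 | 0.1243 |
| 0.125 | 4.0 | 0.1024 | 0.1032 | 0.0944 |
| 0.095 | 4.7 | 0.1126 | 0.1133 | 0.0781 |
| 0.079 | 5.1 | 0.1167 | 0.1183 | 0.0700 |
| 0.071 | 5.4 | 0.1183 | 0.1188 | |

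Here the row labels $b_j,h_j$ are local to the table. In each row, $b<b_j$ implies $h>h_j$ by (i) and (ii). Equation (19) then puts $b$ below the value in the next row. So every stationary point has $b<0.071$ and $h>5.4$.

### C. Every stationary point is a maximum

Put

$$
\zeta=\frac1{1+bu},\qquad\zeta_a=\frac1{1+au},\qquad X=u\zeta,\qquad X_a=u\zeta_a,\qquad\gamma=\xi|a'| .
$$

The equation $\Phi_b=0$ reads $g-X=\gamma(g-X_a)$, so $0<\gamma<1$.

Equation (19) gives $\zeta<g/u$, $X<g<1.085X$ and $bh<2.17/h$. The functions $g/u$, $hg/u$, $h(h-3)g/u$ and $(1+h)/u$ all decrease for $h\ge5.4$, and $a>0.98$. Evaluating at $h=5.4$ gives

$$
\zeta<0.133,\quad h\zeta<0.72,\quad h(h-3)\zeta<1.73,\quad(1+h)\zeta_a<0.06,\quad X>13.4,\quad bh<0.402 .\tag{20}
$$

Since $a''=6a'/(4-3b)$, the second derivative in $b$ satisfies

$$
-\frac{\Phi_{bb}}{\bar p}=X^2+\xi a'^2X_a^2-\frac{6(g-X)}{4-3b}>X^2-0.135X>0.98X^2 .\tag{21}
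$$

With $w=v\coth v$, the equation $\Phi_b=0$ brings the mixed derivative to the form

$$
-\frac{h\Phi_{bh}}{2\bar p}=X(1-w\zeta)-\gamma X_a(1-w\zeta_a).
$$

We have $h/2<w<0.51h$. So the first term exceeds 8, while the subtracted term lies between 0 and $1/a$. Hence

$$
0<-\frac{h\Phi_{bh}}{\bar p}<X(2-h\zeta).\tag{22}
$$

Finally, the equation $\Phi_h=0$ gives

$$
-\frac{h^2\Phi_{hh}}{\bar p}=(h\phi_b'-h^2\phi_b'')+\xi\,(h\phi_a'-h^2\phi_a'').
$$

Direct differentiation shows that

$$
\phi_b'=(1-\zeta)\coth v\ge1-\zeta,\qquad \phi_b''=\zeta(1-\zeta)-\frac{(1-\zeta)(1-2\zeta)}u\le\zeta(1-\zeta).
$$

The same bounds hold for $\phi_a$ with $\zeta_a$. By Eq. (20), the first bracket is at least

$$
h(1-\zeta)(1-h\zeta)=(2-h\zeta)^2+h-4-h(h-3)\zeta>(2-h\zeta)^2-0.33 ,
$$

and the second bracket exceeds $0.94h$. Also $\xi=(\phi_b'-bh)/(ah-\phi_a')$, so $\xi h>\phi_b'-bh>0.465$. Therefore

$$
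-\frac{h^2\Phi_{hh}}{\bar p}>(2-h\zeta)^2+0.1\ge1.025\,(2-h\zeta)^2 .\tag{23}
$$

Since $0.98\times1.025>1$, Eqs. (21)–(23) show that the Hessian of $\Phi$ is negative definite. At a stationary point it equals $\bar pD$ times the Hessian of $R$. Hence $R_*''<0$ there.

### D. The three topologies

Two strict maxima of $R_*$ would enclose a minimum, so $R_*$ has at most one stationary point in $(0,b_1)$.

It has exactly one. For $b<0.071$ we have $h(b)>5.4$, and there $D>0.6g$ and $U\le\min(bu,h)$. So $R_*\to0$ as $b\to0$. On the other hand, $R_*(0.181)>0.078>\xi_T(b_1)=R_*(b_1)$.

Thus $R_*$ rises strictly from zero to a single maximum in $(0,b_1)$, and then falls strictly to zero at $b=1/3$. Define $p_2$ by

$$
\frac{p_2}{1-p_2}=\max_{0<b<1/3,\ h>0}\ \frac{\ln(1+bu)-bh^2/2}{ah^2/2-\ln(1+au)},\qquad a=\frac{4(1-b)}{4-3b}.\tag{24}
$$

For $p<p_2$, the triple line is the interval of $b$ between the two solutions of $R_*(b)=\xi$. The smaller solution is always a CEP. The larger one is the point $O$ if $p\le p_1$, and a second CEP if $p>p_1$.

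In the latter case $\tau$ is not monotone at the CEP, so $c>c_0$ there. A quadruple segment therefore joins this CEP to the BEP. The two solutions merge at $p=p_2$, and there are none for $p>p_2$. This completes the proof of Result 3.

The value $R(0.048,6.3)=0.12054\ldots$ gives $p_2>0.10757$. This is consistent with the numerical values $0.107578$ and $0.107875$, both of which appear in [9]. It rules out the estimate $0.074$ of [8].

## VI. DISCUSSION

Equation (5) separates the ingredients of the model. The interaction supplies a fixed measure on $(0,1/2)$, the magnetic field supplies another on $(1/2,\infty)$, and the disorder supplies the rest. A multicritical point occurs when the disorder acts as a quadrature rule for these measures.

This explains why the bimodal model stops at weight four. Its sites with $\Delta_i\ge0$ lie outside the support of $\nu$ and add only one sign change. A general two-valued distribution reaches weight five, and Eq. (10) gives its fifth order point at $T=6/25$. The bimodal fourth order point, at $T=4/13$, lies within one percent of the limit $9/29$ that holds for all distributions.

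Some questions remain open. We have characterised $p_2$ exactly, but we have no closed form for it and have proved only a lower bound on its decimal value. The temperature limits (1) are proved for $H=0$. All our results concern the fully connected graph. In two dimensions disorder rounds first order transitions [15], and we do not know which of these patterns survive in three.
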